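\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\newtheorem{teo}{Theorem}
\newtheorem{lema}{Lemma}
\DeclareMathOperator{\pv}{p.v.}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Best constants in the Bessel setting]
{Best constants in power-weighted inequalities for fundamental operators related to Bessel operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B25 (primary), 42B20, 42C05 (secondary)}
\keywords{Bessel operator, maximal operator, Riesz transform, power weight, best constant}

\begin{abstract}
We find the power-weighted strong type, weak type and restricted weak type norms of the heat and Poisson maximal operators and of the Riesz transform in the Bessel setting, up to absolute factors and for all admissible parameters. Near the upper critical power, the $L^p$ norms of the heat maximal operator and, for $\lambda\ge0$, of the Riesz transform are computed exactly.
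\end{abstract}

\maketitle

\section{Introduction}

Harmonic analysis of the Bessel operator
$$
\Delta_\lambda=-\frac{d^2}{dx^2}-\frac{2\lambda}{x}\frac{d}{dx},\qquad \lambda>-1/2,
$$
on $\R_+$ with the measure $d\mu_\lambda=x^{2\lambda}dx$ goes back to Muckenhoupt and Stein \cite{MS}. When $n=2\lambda+1$ is an integer, $-\Delta_\lambda$ is the radial part of the Laplacian in $\R^n$, so $\lambda$ plays the role of a dimension. Betancor, Harboure, Nowak and Viviani \cite{BHNV} found all $\delta$ for which the heat maximal operator $W_*^\lambda$, the Poisson maximal operator $P_*^\lambda$, the Riesz transform $R_\lambda$ and a square function are of strong, weak or restricted weak type $(p,p)$ with respect to $x^\delta dx$. Their ranges cannot be enlarged, but their theorems leave the size of the constants open.

Our purpose is to find these constants for the first three operators. For each of the nine norms we give an explicit expression that is comparable to it with \emph{absolute} constants, in the whole range of $(\lambda,p,\delta)$, endpoints included. In particular, this shows exactly which of the inequalities are dimension-free. It also separates the two maximal operators, whose qualitative behavior is identical. For fixed $p$ and $\delta>-1$, the norms of $P_*^\lambda$ stay bounded as $\lambda\to\infty$, while those of $W_*^\lambda$ grow like $\lambda^{1/(2p)}$.

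One would of course like to know the norms exactly. The natural candidate for the $L^p$ norm is the value given by the power function $x^{-(\delta+1)/p}$. We prove that this is the norm of $W_*^\lambda$ and of $R_\lambda$ in a strip along the upper critical line, of width independent of $\lambda\ge0$, and that in general it is not. We do not find the exact norms in the remaining range, and we do not treat the square function.

As in \cite{MS,BHNV}, the operators are split into local and global parts. Here, however, the local region has to shrink as $\lambda$ grows, and majorizing the global part of $W_*^\lambda$ by Hardy operators loses powers of $\lambda$. The main tool is a log-concavity property of the heat kernel, which replaces Bessel function asymptotics. It is a variant of the known log-concavity of noncentral chi-square densities, see \cite{FR}.

Let us describe the earlier work. All weights for the strong and weak type of $R_\lambda$ were characterized in \cite{AK}. Muckenhoupt weights in higher dimensions were treated in \cite{BCN,CS}, and the exotic range of parameters in \cite{LN}. Bounds in terms of weight characteristics, including restricted weak type bounds, are given in \cite{ABFR,LLSW,Wen,WW}. In these papers $\lambda$ is fixed. For $\delta=2\lambda$, bounds independent of $\lambda$ for the maximal operators on $L^p$ follow from semigroup theory \cite{Stein}, and dimension-free estimates for Riesz transforms can be found in \cite{BDFS,Muk}. Dimension-free weak type estimates for the Hardy--Littlewood operator on radial functions are due to \cite{MeS} and, with weights, to \cite{CrS}. Extremality of power functions for Hardy--Littlewood operators was studied in \cite{DGS,GM}. For exact norms of Hilbert transforms, which correspond to $\lambda=0$, see \cite{Pi,HKV}.

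Section \ref{sec:prel} contains the statements and two elementary lemmas. Sections \ref{sec:heat} and \ref{sec:riesz} deal with $W_*^\lambda$ and $R_\lambda$, Section \ref{sec:exact} with their exact norms, and Section \ref{sec:poi} with $P_*^\lambda$.

\section{Preliminaries and statement of results}\label{sec:prel}

The heat integral $W_t^\lambda$ has the kernel
$$
W_t^\lambda(x,y)=\frac{(xy)^{1/2-\lambda}}{2t}e^{-(x^2+y^2)/4t}I_{\lambda-1/2}\Big(\frac{xy}{2t}\Big)
$$
with respect to $\mu_\lambda$. The Poisson integral $P_t^\lambda$ and the principal value operator $R_\lambda$ have the kernels
\begin{equation}\label{sub}
\int_0^\infty W^\lambda_{t^2/4u}(x,y)\frac{e^{-u}du}{\sqrt{\pi u}}
\qquad\text{and}\qquad
\int_0^\infty\partial_xW_t^\lambda(x,y)\frac{dt}{\sqrt{\pi t}}.
\end{equation}
We put $W_*^\lambda f=\sup_t|W_t^\lambda f|$ and $P_*^\lambda f=\sup_t|P_t^\lambda f|$.

Let $1\le p<\infty$ and $1/p+1/p'=1$. For an operator $T$ on $(\R_+,x^\delta dx)$, let $N_s(T)$ be its norm on $L^p$. Let $N_w(T)$ be the best constant in $\|Tf\|_{p,\infty}\le N\|f\|_p$, and $N_r(T)$ the best constant in the same inequality for characteristic functions. Thus $N_r\le N_w\le N_s$. We use the parameters
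$$
\kappa=\lambda+\frac12,\qquad \alpha=\frac{\delta+1}{2p},\qquad
\beta=\kappa-\alpha,\qquad \gamma=\alpha+\frac12 .
$$
The critical lines $\delta=-1$, $\delta=(2\lambda+1)p-1$ and $\delta=-1-p$ of \cite{BHNV} become $\alpha=0$, $\beta=0$ and $\gamma=0$. With $\omega(s)=\min(s,\sqrt s)$, set
$$
A=\frac{\omega(\kappa)}{\omega(\alpha)},\qquad
B=\frac{\omega(\kappa)}{\omega(\beta)},\qquad
K=\frac{\omega(\kappa)}{\beta\,(1+\kappa)^{\beta/2}} .
$$
Except in Section \ref{sec:exact}, the positive constants $c,C$ and those implicit in $\lesssim$ and $\simeq$ are \emph{absolute}.

\begin{teo}\label{theat}
Let $\lambda>-1/2$, $\alpha>0$ and $\beta\ge0$. Then
\begin{itemize}
\item[(a)] $N_s(W_*^\lambda)\simeq p'+A^{1/p}+B^{1/p}+K$ if $p>1$ and $\beta>0$;
\item[(b)] $N_w(W_*^\lambda)\simeq A^{1/p}+(\beta/\kappa)^{1/p}K$ if $p>1$ and $\beta>0$, while $N_w(W_*^\lambda)\simeq A$ if $p=1$;
\item[(c)] $N_r(W_*^\lambda)\simeq A^{1/p}$.
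\end{itemize}
\end{teo}

Thus for fixed $p>1$ the strong type constant stays bounded precisely when $\alpha/\kappa$ stays in a compact subset of $(0,1)$. For fixed $p$ and $\beta$ it grows like $\lambda^{\max(1/p,1-\beta)/2}$, so its behavior changes at $\beta=1/p'$.

For the Poisson integral, let $A_0$ and $B_0$ be defined as $A$ and $B$, with $\min(s,1)$ in place of $\omega(s)$.

\begin{teo}\label{tpoi}
Let $\lambda>-1/2$, $\alpha>0$ and $\beta\ge0$. Then
\begin{itemize}
\item[(a)] $N_s(P_*^\lambda)\simeq p'+A_0^{1/p}+B_0$ if $p>1$ and $\beta>0$;
\item[(b)] $N_w(P_*^\lambda)\simeq A_0^{1/p}+(\beta/\kappa)^{1/p}B_0$ if $p>1$ and $\beta>0$, while $N_w(P_*^\lambda)\simeq A_0$ if $p=1$;
\item[(c)] $N_r(P_*^\lambda)\simeq A_0^{1/p}$.
\end{itemize}
\end{teo}

For the Riesz transform, and in all the proofs, we need
$$
\ell=\frac1{1+\kappa},\qquad \rho(r)=\frac{\omega(\kappa)}{\sqrt{\min(r,1)}},\qquad
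L=\kappa^{-1/p}\big\|\rho(r)e^{-\beta r}\big\|_{L^{p'}(\ell,\infty)} .
$$

\begin{teo}\label{triesz}
Let $\lambda>-1/2$ and $\beta,\gamma\ge0$. Then
\begin{itemize}
\item[(a)] $N_s(R_\lambda)\simeq p+p'+B+\sqrt\ell/\gamma$ if $p>1$ and $\beta,\gamma>0$;
\item[(b)] $N_w(R_\lambda)\simeq p+L+\sqrt\ell/\gamma^{1/p'}$ if $p>1$ and $\beta,\gamma>0$, while $N_w(R_\lambda)\simeq1$ if $p=1$;
\item[(c)] $N_r(R_\lambda)\simeq p$.
\end{itemize}
\end{teo}

In every case not listed in Theorems \ref{theat}--\ref{triesz} the norm is infinite, by \cite[Theorems 1--3]{BHNV}.

We turn to exact values. We shall see that $W_*^\lambda(x^{-2\alpha})=\Lambda x^{-2\alpha}$, where
$$
\Lambda=\sup_{\xi>0}m(\xi),\qquad
m(\xi)=\frac{\Gamma(\beta)}{\Gamma(\kappa)}\,\xi^\alpha e^{-\xi}\,{}_1F_1(\beta;\kappa;\xi).
$$

\begin{teo}\label{texact}
Let $\alpha,\beta>0$ and $1<p<\infty$. Then $N_s(W_*^\lambda)\ge\Lambda$, and the following hold.
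\begin{itemize}
\item[(a)] Fix $\alpha,\beta$ and let $\delta=2\alpha p-1$ vary with $p$. If $\beta<1$, then $N_s(W_*^\lambda)=\Lambda$ for all sufficiently large $p$. If $\beta\ge1$, equality holds for no $p$.
\item[(b)] Given $p_0>1$ and $\kappa_0>0$, there is $\beta_0>0$ such that $N_s(W_*^\lambda)=\Lambda$ whenever $p\ge p_0$, $\kappa\ge\kappa_0$ and $\beta\le\beta_0$.
\item[(c)] If $\lambda\ge0$ and $2\beta\le\min(1/p,1/p')$, then
$$
N_s(R_\lambda)=\frac{\Gamma(\alpha+1/2)\,\Gamma(\beta)}{\Gamma(\alpha)\,\Gamma(\beta+1/2)}.
$$
\end{itemize}
\end{teo}

The number $\beta_0$ cannot exceed $1/p_0'$. Indeed, letting $p\to\infty$ in Theorem \ref{theat}(a) gives $\Lambda\lesssim1+K$. Hence $N_s(W_*^\lambda)/\Lambda\to\infty$ as $\lambda\to\infty$ when $p$ and $\beta>1/p'$ are fixed.

From now on functions are written in the variable $s=\log x^2\in\R$. The measure becomes a multiple of $e^{\alpha ps}ds$, and the multiple does not affect our norms. We always write $F(s)=e^{\alpha s}f(s)$, and $\|\cdot\|_p$ refers to Lebesgue measure on $\R$. The weighted norm of $f$ is then $\|F\|_p$, and convolving $f$ with $w(h)$ amounts to convolving $F$ with $e^{\alpha h}w(h)$. By $M_a$ we denote the centered Hardy--Littlewood operator with radii at most $a$.

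\begin{lema}\label{lelem}
Let $T$ be an operator acting on functions on $\R$.
\begin{itemize}
\item[(a)] If $|\alpha|\ell\le1$ and $Tf(s)$ depends only on $f|_{[s-\ell,s+\ell]}$, then $N_s(T)$ and $N_w(T)$ are at most $C$ times their unweighted counterparts.
\item[(b)] If $\alpha\ne0$ and $e^{\alpha s}|Tf(s)|\le D\|F\|_p$ for all $f$ and $s$, then $N_w(T)\le|\alpha|^{-1/p}D$.
\item[(c)] If $\alpha\neq0$ and $|Tf(s)|\le|\alpha|\int_\R e^{-\alpha h}|f(s-h)|\,dh$ for all $f$ and $s$, then $N_r(T)\le1$. For $p=1$ also $N_w(T)\le1$.
\item[(d)] If $e^{\alpha s}|Tf(s)|\ge D$ on an interval $I$ with $|\alpha||I|\le1$, then $N_w(T)\|F\|_p\gtrsim D|I|^{1/p}$.
\end{itemize}
\end{lema}

\begin{proof}
On an interval of length $3/|\alpha|$ the density $e^{\alpha ps}$ varies by a factor of at most $e^{3p}$. This gives (d), and also (a) after cutting $\R$ into intervals of length $\ell$. The weighted $L^{p,\infty}$ quasinorm of $e^{-\alpha s}$ is $(|\alpha|p)^{-1/p}$, which gives (b) and the case $p=1$ of (c). The rest of (c) follows from
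$$
|\alpha|\int_Ee^{\alpha s}ds\le\Big(|\alpha|p\int_Ee^{\alpha ps}ds\Big)^{1/p}.
$$
In the variable $X=e^{\alpha s}$ this is the inequality $|E'|^p\le\int_{E'}pX^{p-1}dX$ for $E'\subset\R_+$.
\end{proof}

Directly from the definition of $\rho$,
\begin{equation}\label{rho}
\rho(r)\lesssim\kappa\quad(r\ge\ell),\qquad
\int_0^\infty\rho(r)e^{-ar}dr\simeq\frac{\rho(1/a)}a=\frac{\omega(\kappa)}{\omega(a)}\quad(a>0).
\end{equation}
The role of the Hardy operator is played by
$$
Uf(s)=\int_\ell^\infty\rho(h)e^{-\kappa h}|f(s-h)|\,dh .
$$

\begin{lema}\label{lU}
Let $\beta\ge0$. Then $N_r(U)\lesssim1$, and $N_w(U)\lesssim1$ if $p=1$. If $\beta>0$, then $N_s(U)\lesssim B$ and $N_w(U)\lesssim1+L$.
\end{lema}

\begin{proof}
Young's inequality and \eqref{rho} give $N_s(U)\lesssim B$. This settles the case $\beta\ge\kappa/2$, in which $B\le2$. Otherwise $\kappa/2<\alpha\le\kappa$, and the kernel of $U$ is at most $C\alpha e^{-\alpha h}$. The first two claims follow from Lemma \ref{lelem}(c), and the last from H\"older's inequality and Lemma \ref{lelem}(b).
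\end{proof}

\section{The heat integral maximal operator}\label{sec:heat}

Define
$$
Q(\xi,\eta)=e^{-\xi-\eta}\sum_{n\ge0}\frac{\xi^{n+\kappa}\eta^n}{n!\,\Gamma(n+\kappa)}
=\frac{\xi^\kappa e^{-\xi-\eta}}{\Gamma(\kappa)}\Phi(\xi\eta).
$$
The zeros of $J_{\kappa-1}$ are real, and its product formula \cite[Chapter XV]{Wat} gives
\begin{equation}\label{prod}
\Phi(w)=\prod_j\Big(1+\frac w{a_j}\Big),\qquad a_j>0,\qquad
\sum_j\frac1{a_j}=\frac1\kappa,\qquad \sum_j\frac1{a_j^2}=\frac1{\kappa^2(\kappa+1)} .
\end{equation}
The two sums are read off from the Taylor coefficients of $\Phi$.

With $\xi=x^2/4t$ and $\eta=y^2/4t$, the series for $I_{\kappa-1}$ shows that $W_t^\lambda(x,y)\,d\mu_\lambda(y)=Q(\eta,\xi)\,d\eta/\eta$. Hence $W_*^\lambda f=\sup_{\xi>0}|w_\xi*f|$, where $w_\xi(h)=Q(\xi e^{-h},\xi)$ is a probability density on $\R$. Setting $q_\xi(h)=Q(\xi,\xi e^{-h})$, we have
\begin{equation}\label{wqk}
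w_\xi(h)=e^{-\kappa h}q_\xi(h),\qquad w_\xi(-h)=q_{\xi e^h}(h).
\end{equation}
The kernel acting on $F$ is $k_\xi(h)=e^{\alpha h}w_\xi(h)=e^{-\beta h}q_\xi(h)$.

\begin{lema}\label{lQ}
Let $\sigma^2=1+\kappa+\eta$. Then
$$
Q(\xi,\eta)\lesssim\omega(\kappa+\eta)\,e^{-c|\xi-\sigma^2|/\sigma}.
$$
Moreover, $Q(\xi,\eta)\gtrsim\omega(\kappa+\eta)$ if $|\xi-\sigma^2|\le\sigma/20$.
\end{lema}

\begin{proof}
A log-concave probability density with mean $0$ and variance $1$ is at most $1$, is at least $1/8$ at the origin, and gives mass at least $1/e$ to each side of the origin \cite[Section 5]{LV}. It is at most $1/16$ somewhere in each of the intervals $\pm[0,16]$, so log-concavity bounds it by $Ce^{-c|x|}$. By Chebyshev's inequality each of the intervals $\pm[1/10,4]$ has mass at least $1/5$, so the density is at least $1/20$ on $[-1/10,1/10]$.

Now $Q(\xi,\eta)\,d\xi/\xi$ is a Poisson mixture of gamma laws, with moment generating function $(1-t)^{-\kappa}e^{\eta t/(1-t)}$. Its cumulants are $(j-1)!(\kappa+j\eta)$. It follows that $Q(\cdot,\eta)/(\kappa+\eta)$ is a probability density with mean $\sigma^2+\theta$ and variance
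$$
1+\kappa+2\eta+2\theta-\theta^2\in[\sigma^2,2\sigma^2],\qquad \theta=\frac\eta{\kappa+\eta}.
$$
It is log-concave by \eqref{prod}. Since $(\kappa+\eta)/\sigma\simeq\omega(\kappa+\eta)$, we get the upper bound, and the lower bound for $\sigma\ge20$. If $\sigma<20$ and $|\xi-\sigma^2|\le\sigma/20$, then $\xi\simeq1$, and the first two terms of the series give $Q\gtrsim\kappa+\eta$.
\end{proof}

\begin{lema}\label{lq}
For all $\xi>0$,
\begin{itemize}
\item[(a)] $\int_{|h|\le\ell}w_\xi(h)|f(s-h)|\,dh\lesssim M_\ell f(s)$;
\item[(b)] $q_\xi(r)\lesssim\rho(r)+e^{-r}$ for $r\ge\ell$;
\item[(c)] $\int_0^\infty e^{-r}q_\xi(r)\,dr\le1$.
\end{itemize}
\end{lema}

\begin{proof}
(a) Apply Lemma \ref{lQ} to $w_\xi(h)$, so that $\sigma^2=1+\kappa+\xi$. If $\xi\le(1+\kappa)^2$, then $w_\xi\lesssim1/\ell$. Otherwise $\sigma\simeq\sqrt\xi\ge1+\kappa$, and $w_\xi(h)\lesssim\sqrt\xi\, e^{-c\sqrt\xi|h|}$ for $|h|\le\ell$.

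(b) Let $\eta=\xi e^{-r}$ and $b=e^r-1$, so that $\xi-\sigma^2=b\eta-\kappa-1$. If $\eta\le\max(\kappa,2\kappa/b)$, then $q_\xi(r)\lesssim\omega(\kappa+\kappa/b)\lesssim\rho(r)$; for $\kappa\le1$ we use here that $r\ge1/2$. Otherwise
$$
q_\xi(r)\lesssim\frac\eta\sigma\, e^{-cb\eta/\sigma}\lesssim\frac1b .
$$
Now $1/b\lesssim e^{-r}$ for $r\ge1/2$. For $\ell\le r<1/2$ we have $\kappa>1$ and $1/b\le(\ell r)^{-1/2}\lesssim\rho(r)$.

(c) If $\kappa\le1$, the integrand is at most $w_\xi(r)$. If $\kappa>1$, then
\begin{equation}\label{incg}
\int_\R e^{-r}q_\xi(r)\,dr=e^{-\xi}\sum_{n\ge0}\frac{\xi^{n+\kappa-1}}{\Gamma(n+\kappa)}
=\int_0^\xi\frac{t^{\kappa-2}e^{-t}}{\Gamma(\kappa-1)}\,dt\le1 .
\end{equation}
\end{proof}

For the lower bounds, given $r>0$ we put $\eta_r=(1+\kappa)/(e^r-1)$ and $\xi_r=e^r\eta_r=1+\kappa+\eta_r$. Lemma \ref{lQ} gives
\begin{equation}\label{low}
Q(\xi_re^{v_1},\eta_re^{v_2})\gtrsim\omega(\kappa+\eta_r),\qquad |v_1|,|v_2|\le c/\sqrt{\xi_r}.
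\end{equation}
For $\kappa\ge1$ we have $\omega(\kappa+\eta_r)\simeq\sqrt{\xi_r}\simeq\rho(r)$.

\subsection*{Proof of Theorem \ref{theat}}
We begin with the upper bounds. Let $f\ge0$, and denote by $W^0$, $W^+$, $W^-$ the maximal operators corresponding to $|h|\le\ell$, $h<-\ell$, $h>\ell$, respectively. Lemmas \ref{lq}(a) and \ref{lelem}(a) give $N_s(W^0)\lesssim p'$ and $N_w(W^0)\lesssim1$.

By Jensen's inequality, \eqref{wqk} and Lemma \ref{lq}(b),
\begin{equation}\label{plus}
W^+f(s)^p\lesssim\int_\ell^\infty\big(\rho(r)+e^{-r}\big)f(s+r)^p\,dr .
\end{equation}
We integrate against $e^{\alpha ps}ds$ and use \eqref{rho} and $A\ge1$. This gives $N_s(W^+)\lesssim A^{1/p}$ for every $p\ge1$.

In $W^-$ we may replace $q_\xi$ by $\tilde q_\xi=\min(q_\xi,C\rho)$. Indeed, the difference is at most $Ce^{-h}$ and produces an operator with $N_s\lesssim1$. What remains is dominated by $CU$. Thus Lemma \ref{lU} completes the upper bounds in (c), in the case $p=1$, and in the case $\beta\ge\kappa/2$.

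Let then $p>1$ and $0<\beta<\kappa/2$. For $I\subset(\ell,\infty)$ put
$$
T_I^\beta F(s)=\sup_\xi\int_Ie^{-\beta h}\tilde q_\xi(h)F(s-h)\,dh .
$$
H\"older's inequality and Lemma \ref{lq}(c) give
\begin{equation}\label{hol}
T_I^\beta F(s)^p\lesssim\int_I\rho(h)e^{(p-1-\beta p)h}F(s-h)^p\,dh .
\end{equation}
Let $H=\max(1,\frac12\log(1+\kappa))$, $I_1=(\ell,1)$, $I_2=(1,H)$ and $I_3=(H,\infty)$. Then $\omega(\kappa)e^{-\beta H}\le\beta K$. If $I_2$ is nonempty, then $\kappa>1$ and $e^H\simeq\omega(\kappa)$.

Consider the weak type. By \eqref{hol} and \eqref{rho} on $I_1\cup I_2$, and by H\"older's inequality on $I_3$,
$$
\|T^\beta_{(\ell,\infty)}F\|_\infty\lesssim\big(\kappa^{1/p}+\beta^{1/p}K\big)\|F\|_p .
$$
Here $I_1$ contributes the first term and $I_3$ the second. The contribution of $I_2$ is $e^{H/p}\lesssim\kappa^{1/p}$ if $\beta\ge1/p'$, and $e^{(1-\beta)H}\lesssim\beta K\le\beta^{1/p}K$ otherwise. As $\alpha\simeq\kappa$, Lemma \ref{lelem}(b) yields the upper bound in (b).

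Consider the strong type. If $\beta\ge2/p'$, the exponential in \eqref{hol} is at most $e^{-\beta h/2}$, and \eqref{rho} gives the bound $CB^{1/p}$. Let $\beta<2/p'$. By \eqref{hol}, $T_{I_1}^\beta$ has norm $\lesssim\omega(\kappa)^{1/p}\lesssim B^{1/p}$. By Young's inequality, $T_{I_3}^\beta$ has norm $\lesssim K$.

On $I_2$ the estimate \eqref{hol} would lose a power of $\log\kappa$, so we argue differently. Put $g(X)=X^{-1/p}F(\log X)$, a function of norm $\|F\|_p$ in $L^p(\R_+,dX)$. Then
$$
X^{-1/p}\,T_{I_2}^{1/p'}F(\log X)=\sup_\xi\int_{Xe^{-H}}^{X/e}g(Y)\,\frac{\tilde q_\xi(\log(X/Y))}X\,dY .
$$
The kernel on the right is at most $Ce^H/X$, and its integral is at most $1$ by Lemma \ref{lq}(c). So the supremum is at most $Cg^{**}(Xe^{-H})$, where $g^{**}(t)$ is the average over $(0,t)$ of the decreasing rearrangement of $g$. By Hardy's inequality, $T_{I_2}^{1/p'}$ has norm $\lesssim p'e^{H/p}$. Since $T_{I_2}^\beta\le\max(1,e^{(1/p'-\beta)H})T_{I_2}^{1/p'}$, the norm of $T_{I_2}^\beta$ is at most a constant times
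$$
p'e^{H/p}+p'e^{(1-\beta)H}\lesssim B^{1/p}+K .
$$
In the last step we used $p'\le2(p')^{1/p}$ and $p'<2/\beta$. The upper bounds are proved.

The lower bounds follow from four statements about $W_*^\lambda$. In the last two we assume $\beta>0$.
\begin{itemize}
\item[(A)] $N_s\gtrsim p'$.
\item[(B)] $N_r\gtrsim A^{1/p}$.
\item[(C)] $N_s\gtrsim K$ and $N_w\gtrsim(\beta/\kappa)^{1/p}K$.
\item[(D)] $N_s\gtrsim B^{1/p}$.
\end{itemize}

If $\xi$ is large in terms of $\kappa$, Lemma \ref{lQ} gives $w_\xi(h)\gtrsim\sqrt\xi$ for $|h|\le c/\sqrt\xi$. Hence $W_*^\lambda\chi_{[0,\varepsilon]}(s)\gtrsim\varepsilon/s$ for $\varepsilon\le s\le s_0(\kappa)$. Letting $\varepsilon\to0$ we get $N_s\gtrsim(p-1)^{-1/p}\simeq p'$, which is (A).

For (B), let first $\kappa\ge1$. Put $R=1/\alpha$ and $\varepsilon=c/\rho(R)=cR/A\le R$. For $R\le r\le2R$, \eqref{low} gives
$$
W_*^\lambda\chi_{[0,\varepsilon]}(-r)\ge\int_0^\varepsilon Q(\xi_re^v,\eta_r)\,dv\gtrsim1 .
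$$
Thus $N_r\gtrsim(R/\varepsilon)^{1/p}\simeq A^{1/p}$. If $\kappa\le1$, take $E=[-1/\kappa,0]$. The first term of the series for $Q$ shows that $W_t^\lambda\chi_E(s)\gtrsim1$ for $s\le0$ and $1/4\le t\le1/2$. The half-line $s\le0$ has measure $1/(\alpha p)$, and $E$ has measure at most $1/\kappa$. So (B) holds again.

In (C) we may assume $\beta\le1$, since otherwise $K\le1$. By Lemma \ref{lQ},
\begin{equation}\label{tail}
k_{1+\kappa}(h)\gtrsim\omega(\kappa)e^{-\beta h},\qquad h\ge H_1:=\tfrac12\log(1+\kappa)+C .
\end{equation}
For $F=\chi_{[-1/\beta,0]}$ this gives $k_{1+\kappa}*F\gtrsim K$ on $[H_1,H_1+1/\beta]$. The first claim follows. The second follows from Lemma \ref{lelem}(d) with $I=[H_1,H_1+1/\kappa]$.

If $\kappa\le1$, then $B^{1/p}\le B\simeq K$ and (D) follows from (C). If $\kappa\ge1$, take $R=1/\beta$, $\varepsilon=c/\rho(R)$ and $F=\chi_{[0,\varepsilon]}$. For $R\le r\le2R$, \eqref{low} gives
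$$
k_{\xi_r}*F(r)=\int_0^\varepsilon e^{-\beta(r-v)}Q(\xi_r,\eta_re^v)\,dv\gtrsim1 .
$$
Therefore $N_s\gtrsim(R/\varepsilon)^{1/p}\simeq B^{1/p}$. \qed

\section{The Riesz transform}\label{sec:riesz}

Let $r>0$, $z=e^{-r}$ and $j>-\kappa$. Termwise integration and the quadratic transformation \cite[15.3.26]{AS} give
\begin{equation}\label{mom}
\begin{split}
S_j(r):=\int_0^\infty q_\xi(r)\xi^{j-1}d\xi
&=\sum_{n\ge0}\frac{\Gamma(2n+\kappa+j)\,z^n}{n!\,\Gamma(n+\kappa)(1+z)^{2n+\kappa+j}}\\
&=\frac{\Gamma(\kappa+j)}{\Gamma(\kappa)}\,{}_2F_1(\kappa+j,j+1;\kappa;z).
\end{split}
\end{equation}
For $\lambda>0$ we can take $j=-1/2$, and obtain
$$
\int_0^\infty W_t^\lambda(x,y)\frac{dt}{\sqrt{\pi t}}
=\frac1\pi\sum_{n\ge0}\frac{\Gamma(\kappa+n-\frac12)\Gamma(n+\frac12)}{\Gamma(\kappa+n)\,n!}\,
\frac{\min(x,y)^{2n}}{\max(x,y)^{2n+2\kappa-1}} .
$$
Put $\Omega(x)=\Gamma(x+\frac12)/\Gamma(x)$. Differentiating in $x$, we find that $R_\lambda f=\pv\mathcal R*f$, where for $r>0$
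\begin{equation}\label{rker}
\begin{aligned}
\mathcal R(r)&=-\frac1\pi\sum_{n\ge0}b_ne^{-(\kappa+n)r},& b_n&=\frac{\Omega(\kappa+n)}{\Omega(n+\frac12)},\\
\mathcal R(-r)&=\frac1\pi\sum_{n\ge0}b_n'e^{-(n+1/2)r},& b_n'&=\frac{\Omega(n+1)}{\Omega(\kappa+n+\frac12)} .
\end{aligned}
\end{equation}
The kernel of $R_\lambda$ is analytic in $\lambda$, by the closed formula in \cite[Section 4]{BHNV}. So \eqref{rker} holds for all $\lambda>-1/2$.

\begin{lema}\label{lR}
We have
\begin{gather*}
\Big|\mathcal R(h)+\frac1{\pi h}\Big|\lesssim(\ell|h|)^{-1/2},\qquad 0<|h|\le\ell,\\
\rho(r)e^{-\kappa r}\lesssim-\mathcal R(r)\lesssim\big(\rho(r)+e^{-r}\big)e^{-\kappa r},\qquad r\ge\ell,\\
\sqrt\ell\,e^{-r/2}\lesssim\mathcal R(-r)\lesssim\sqrt\ell\,e^{-r/2}\min(r,1)^{-3/2},\qquad r>0 .
\end{gather*}
\end{lema}

\begin{proof}
Log-convexity of $\Gamma$ gives Wendel's inequalities $x/\sqrt{x+1/2}\le\Omega(x)\le\sqrt x$. Hence $b_0\simeq\omega(\kappa)$, $b_n\simeq1+\sqrt{\kappa/n}$ for $n\ge1$, and
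$$
b_n'\simeq\Big(\frac{n+1}{n+1+\kappa}\Big)^{1/2},\qquad
|b_n-1|+|b_n'-1|\lesssim\Big(\frac{1+\kappa}{n+1}\Big)^{1/2}.
$$
Insert these in \eqref{rker}, and use $\sum_n(n+1)^{a-1}e^{-nr}\simeq\min(r,1)^{-a}$ for $a=\frac12,\frac32$. For the first estimate, note also that with all coefficients replaced by $1$ both sums equal $1/r+O(1/\ell)$ when $r\le\ell$. For the second, recall from the proof of Lemma \ref{lq} that $1/(e^r-1)\lesssim\rho(r)+e^{-r}$ when $r\ge\ell$.
\end{proof}

\subsection*{Proof of Theorem \ref{triesz}}
Here $-1/2\le\alpha\le\kappa$, so $|\alpha|\ell\le1$ and $e^{\alpha h}\le e$ on $[-1,\ell]$. Lemma \ref{lR} gives
$$
|R_\lambda f|\lesssim|\mathcal H_\ell f|+Uf+\sqrt\ell\,U'f+E*|f|,
$$
where $E\ge0$ satisfies $\int e^{\alpha h}E(h)\,dh\lesssim1$, and
$$
\mathcal H_\ell f(s)=\pv\int_{|h|<\ell}f(s-h)\frac{dh}h,\qquad
U'f(s)=\int_0^\infty e^{-r/2}|f(s+r)|\,dr .
$$
By the classical bounds for truncated Hilbert transforms and Lemma \ref{lelem}(a), $N_s(\mathcal H_\ell)\lesssim p+p'$ and $N_w(\mathcal H_\ell)\lesssim p$. The operator $U$ is covered by Lemma \ref{lU}. Young's inequality gives $N_s(U')\le1/\gamma$, which suffices in all three parts if $\gamma\ge1/4$. If $\gamma<1/4$, then $|\alpha|\simeq1$. In this case Lemma \ref{lelem}(b) gives $N_w(U')\lesssim\gamma^{-1/p'}$, and Lemma \ref{lelem}(c) gives $N_r(U')\lesssim1$, as well as $N_w(U')\lesssim1$ for $p=1$. This proves the upper bounds.

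We pass to the lower bounds. By Lemma \ref{lR},
$$
R_\lambda\chi_{[0,\varepsilon]}(-r)\gtrsim\log(1+\varepsilon/r),\qquad 0<r,\varepsilon\le c\ell .
$$
The range $r\le\varepsilon e^{-p}$ shows that $N_r\gtrsim p$. The range $r\ge\varepsilon$, with $\varepsilon\to0$, shows that $N_s\gtrsim p'$.

In the remaining tests $F\ge0$ is supported on one side of the points considered, so there is no cancellation. For $F=\chi_{[-1/\beta,0]}$ we have $e^{\alpha s}|R_\lambda f|\gtrsim B$ on $[1/\beta,2/\beta]$, by \eqref{rho} and since $1/\beta\ge\ell$. For $F=\chi_{[0,1/\gamma]}$ we have $e^{\alpha s}|R_\lambda f|\gtrsim\sqrt\ell/\gamma$ on $[-1/\gamma,0]$. This completes (a).

If $\gamma\le1/4$, the second test and Lemma \ref{lelem}(d) with $I=[-1,0]$ give $N_w\gtrsim\sqrt\ell/\gamma^{1/p'}$. For larger $\gamma$ this quantity is bounded. Similarly, $L\lesssim1$ for $\beta\ge\kappa/2$, by \eqref{rho}. If $\beta<\kappa/2$, choose $F\ge0$ supported in $(-\infty,-\ell)$ with $\|F\|_p=1$ and
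$$
\int\rho(r)e^{-\beta r}F(-r)\,dr\ge\tfrac12\kappa^{1/p}L .
$$
For $r\ge\ell$ and $0\le s\le1/\kappa$ we have $\rho(r+s)e^{-\beta s}\simeq\rho(r)$. Hence $e^{\alpha s}|R_\lambda f|\gtrsim\kappa^{1/p}L$ on $[0,1/\kappa]$, and Lemma \ref{lelem}(d) gives $N_w\gtrsim L$. \qed

\section{Exact norms}\label{sec:exact}

Convolution with a probability density $\phi$ has norm $1$ on $L^p$, but every $F\ge0$ leaves a deficit $\|F\|_p^p-\|\phi*F\|_p^p$. The next lemma gives conditions under which this deficit pays for a supremum over other kernels.

\begin{lema}\label{lcrit}
Given $1<p<\infty$, $0<\theta<1$ and $c_0>0$, there is $\varepsilon_0>0$ with the following property. Let $\phi>0$ be a probability density with $\phi\ge c_0/d$ on an interval $[h_0,h_0+d]$, $d\ge2$. Let the number $\varepsilon\ge0$ and the function $\zeta\ge0$ satisfy
\begin{equation}\label{small}
\int_\R\big(\zeta+\varepsilon\chi_{[-2,2]}\big)(h)\,(1+|h-h_0|)^2\,dh\le\varepsilon_0 .
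\end{equation}
Suppose that each member $k$ of a family of nonnegative kernels satisfies one of the conditions
\begin{itemize}
\item[(I)] $\int|2k/\phi-1|^{p'}\phi\le1$;
\item[(II)] $k*F\le\theta\,\phi*F+\big(\varepsilon(M_1F)^p+\zeta*F^p\big)^{1/p}$ for all $F\ge0$.
\end{itemize}
Then $\|\sup_kk*F\|_p\le\|F\|_p$ for all $F\ge0$.
\end{lema}

\begin{proof}
Constants may depend on $p,\theta,c_0$. Let $F\in L^p$, and put $G=\phi*F$, $V=F^{p/2}$ and $D=\|F\|_p^p-\|G\|_p^p$. We use the elementary inequality
$$
x^p-y^p-py^{p-1}(x-y)\gtrsim(x^{p/2}-y^{p/2})^2,\qquad x,y\ge0,
$$
with $x=F(s-h)$ and $y=G(s)$. Integration against $\phi(h)\,dh\,ds$ gives
$$
\int\phi(h)e(h)^2dh\lesssim D,\qquad e(h):=\|V(\cdot-h)-G^{p/2}\|_2 .
$$
So the mean of $e^2$ over $[h_0,h_0+d]$ is at most $CD$. We have $\|V(\cdot-a)-V\|_2\le e(h)+e(h+a)$ for every $h$. Averaging over $h\in[h_0,h_0+d/2]$ shows that
\begin{equation}\label{shift}
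\|V(\cdot-a)-V\|_2^2\lesssim D,\qquad |a|\le d/2 .
\end{equation}
Starting from a point of $[h_0,h_0+d]$ at which $e^2\lesssim D$ and iterating \eqref{shift}, we get $e(h)^2\lesssim(1+|h-h_0|)^2D$ for all $h$.

Let $\bar V=\chi_{[0,1]}*V$ and $F_1=|V-\bar V|^{2/p}$. Then $\|F_1\|_p^p\lesssim D$ by \eqref{shift}. Since $F\lesssim F_1+\bar V^{2/p}$,
$$
(M_1F)^p\lesssim(M_1F_1)^p+\chi_{[-2,2]}*F^p .
$$
Also $F(s-h)^p\le2G(s)^p+2|V(s-h)-G(s)^{p/2}|^2$. Together with \eqref{small} and the maximal theorem, these estimates give a function $Z\ge0$ with
$$
\varepsilon(M_1F)^p+\zeta*F^p\le C\varepsilon_0G^p+Z,\qquad \int Z\le C\varepsilon_0D .
$$

In case (II), convexity gives, for small $\varepsilon_0$,
$$
(k*F)^p\le\theta G^p+(1-\theta)^{1-p}(C\varepsilon_0G^p+Z)\le G^p+CZ .
$$
In case (I), write $k=\frac12\phi+\frac12(2k-\phi)$. H\"older's inequality gives $k*F\le\frac12G+\frac12(\phi*F^p)^{1/p}$. Since $G^p\le\phi*F^p$, in both cases
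$$
(k*F)^p\le\tfrac12\big(G^p+\phi*F^p\big)+CZ .
$$
The integral of the right-hand side is at most $\|F\|_p^p-D/2+C\varepsilon_0D$, and the lemma follows.
\end{proof}

\subsection*{Proof of Theorem \ref{texact}}
The number $N_s(W_*^\lambda)$ is the $L^p$ norm of $F\mapsto\sup_\xi|k_\xi*F|$. Termwise integration gives $\int k_\xi=m(\xi)$. Convolution with a positive kernel has norm equal to its integral, so $N_s\ge\Lambda$. Jensen's inequality gives
\begin{equation}\label{jen}
(k_\xi*F)^{p}\le m(\xi)^{p-p_1}\big(k_\xi*F^{p/p_1}\big)^{p_1},\qquad p\ge p_1,\quad F\ge0 .
\end{equation}
Hence for fixed $\alpha,\beta$ the equality $N_s=\Lambda$ persists when $p$ increases.

The asymptotics of ${}_1F_1$ \cite[13.5.1]{AS} give $m(\xi)=1+\alpha(1-\beta)/\xi+O(\xi^{-2})$ at infinity, and $m(0)=0$. If $\beta\ge1$, then $m\le1$ by \eqref{incg}, $\int w_\xi=1$ and H\"older's inequality. So $\Lambda=1$. But $N_s>1$, because for $f=\chi_{[0,1]}$ we have $W_*^\lambda f\ge f$ a.e.\ and $W_*^\lambda f>0$ everywhere.

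Let $\beta<1$ from now on. Then $\Lambda>1$, and $\Lambda$ is attained at some $\xi_0$. With $\vartheta=\xi\partial_\xi$, Kummer's equation reads $(\vartheta-\alpha)(\vartheta+\beta-1)m=-\xi\vartheta m$. At any critical point it gives $\vartheta^2m=\alpha(\beta-1)m<0$. Hence $\xi_0$ is unique and nondegenerate. Put $\phi=k_{\xi_0}/\Lambda$ and $\psi_\xi=k_{\xi}/k_{\xi_0}$.

\smallskip
\noindent\textit{Proof of} (a). Here constants may depend on $\alpha,\beta$, but not on $p$. By \eqref{jen} with $p_1=2$, it suffices to apply Lemma \ref{lcrit} with exponent $2$ to the kernels $(m(\xi)/\Lambda)^{p/2-1}k_\xi/\Lambda$. For these, condition (I) reads
\begin{equation}\label{cI}
\big(m(\xi)/\Lambda\big)^{p/2-2}\int\psi_\xi^2\,\phi\le1 .
\end{equation}
Let $z=e^{-h}$. By \eqref{prod}, $|\partial_\xi\log k_\xi|\lesssim1+z$ for $\xi$ near $\xi_0$, and $\phi$ decays exponentially as $z\to\infty$. Since $\int\psi_\xi\phi\le1$, in a fixed neighborhood of $\xi_0$ we have
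$$
\int\psi_\xi^2\phi\le1+\int(\psi_\xi-1)^2\phi\le1+C(\xi-\xi_0)^2,\qquad
\frac{m(\xi)}\Lambda\le1-c(\xi-\xi_0)^2 .
$$
So \eqref{cI} holds there for large $p$.

Outside this neighborhood $m/\Lambda$ is bounded by a constant smaller than $1$. Moreover, by Lemma \ref{lq},
$$
(k_\xi*F)^2\lesssim(M_1F)^2+e^{-\min(\alpha,\beta)|\cdot|}*F^2 .
$$
Thus for large $p$ the remaining kernels satisfy (II) and \eqref{small}, with $\theta=1/2$, $h_0=0$ and $d=2$.

\smallskip
\noindent\textit{Proof of} (b). We may assume that $p=p_0$ and $\beta\le\min(\kappa_0/2,1/(2p'))$. Now constants may depend on $p,\kappa_0$, but not on $\kappa,\beta$. Introduce the variables $v,u$ by
$$
\xi=\kappa e^{v/\sqrt\kappa},\qquad u=\sqrt\kappa\,e^{-h},
$$
and keep writing $\eta=\xi e^{-h}$. Then $k_\xi(h)=K_0u^\beta e^{g(v)+\Psi(v,u)}$, where
$$
g(v)=\kappa\log(\xi/\kappa)-\xi+\kappa,\qquad \Psi(v,u)=\log\Phi(\xi\eta)-\eta,
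$$
and $K_0=Q(\kappa,0)\kappa^{-\beta/2}\simeq\kappa^{(1-\beta)/2}$. Note that $g(0)=g'(0)=0$ and $g''(v)=-e^{v/\sqrt\kappa}$. By \eqref{prod},
\begin{equation}\label{psi0}
0\le\eta(\xi/\kappa-1)-\Psi\le\xi^2\eta^2/\kappa^3 .
\end{equation}
For $|v|\le1$ and $u>0$ we claim that
\begin{equation}\label{psi}
|\Psi|\lesssim u+u^2,\qquad |\partial_v\Psi|+|\partial_v^2\Psi|\lesssim u,\qquad \Psi\le C-c_1u .
\end{equation}
The first bound follows from \eqref{psi0}. The second follows by differentiating \eqref{prod}, which gives $|\partial_v^j\Psi|\le\kappa^{-j/2}(\eta+4\xi\eta/\kappa)$ for $j=1,2$. For the third, Lemma \ref{lQ} gives $e^\Psi\lesssim\sqrt{1+u}\,e^{-c\sqrt u}$. So $\Psi$ is bounded above, and $\Psi\le-1$ at a fixed value of $u$. As $\Psi$ is concave in $u$ and vanishes at $u=0$, the claim follows.

\emph{Step 1: $|v|\ge\epsilon$ and $u$ small.} For $0<\epsilon\le1$ there is $u_0=u_0(\epsilon)\le\sqrt{\kappa_0}/4$ such that
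\begin{equation}\label{far}
g(v)+\Psi(v,u)\le-c\epsilon^2,\qquad |v|\ge\epsilon,\quad u\le u_0 .
\end{equation}
For $v\le-\epsilon$ this is clear, since $\Psi\le0$. For $\xi\ge C_1\kappa$ with $C_1$ large, Lemma \ref{lQ} gives $Q(\xi,\eta)\le C\sqrt\xi e^{-c\sqrt\xi}\le Q(\kappa,0)/2$. In the remaining case let $y=(\xi-\kappa)/\sqrt\kappa\ge\epsilon$. Then $g\le-y^2/(2C_1)$, and $\Psi\le C_1u_0y$ by \eqref{psi0}. So \eqref{far} holds for small $u_0$.

\emph{Step 2: $u>u_0$.} Let $h_0=\log\sqrt\kappa$ and $h_1=h_0-\log u_0$. Lemma \ref{lq}(a) and the arguments for \eqref{plus} and \eqref{hol} give, for all $\xi$,
\begin{equation}\label{rem}
\big((k_\xi\chi_{\{u>u_0\}})*F\big)^p\lesssim(M_1F)^p+\zeta_0*F^p .
\end{equation}
Here $\zeta_0(h)=\rho(|h|)e^{\alpha h}$ for $h<0$, $\zeta_0(h)=\rho(h)e^{(p-1-\beta p)h}$ for $0<h<h_1$, and $\zeta_0=0$ elsewhere. Since $\alpha\ge\kappa_0/2$ and $p-1-\beta p\ge(p-1)/2$,
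\begin{equation}\label{rem2}
\int\big(\zeta_0+\chi_{[-2,2]}\big)(h)(1+|h-h_0|)^2dh\le C_\epsilon K_0^p .
\end{equation}

By \eqref{far}, and \eqref{rem} with $F=1$, we have $m(\xi)\le K_0(e^{-c\epsilon^2}/\beta+C_\epsilon)$ for $|v|\ge\epsilon$. By \eqref{psi}, $m(\xi)=K_0e^{g(v)}(1/\beta+O(1))$ for $|v|\le1$. Let $v_0$ correspond to $\xi_0$. As $\epsilon$ is arbitrary, it follows that
\begin{equation}\label{lim}
v_0\to0,\qquad \beta\Lambda/K_0\to1\qquad\text{as }\beta\to0,\text{ uniformly in }\kappa\ge\kappa_0 .
\end{equation}
Consequently, for small $\beta$ we have $\phi\gtrsim\beta$ on $[h_0,h_0+1/\beta]$, and
\begin{equation}\label{phim}
\int(u+u^2)e^{c_1u/2}\phi(h)\,dh\lesssim\beta .
\end{equation}

\emph{Step 3: $|v|\le\epsilon$.} Fix an even integer $n\ge p'$, and put
$$
\Theta(v,u)=\big(2e^{g(v)-g(v_0)+\Psi(v,u)-\Psi(v_0,u)}-1\big)^n=(2\psi_\xi-1)^n .
$$
Let $\epsilon$ be small, in terms of $p$ and $\kappa_0$ only, and let $|v|,|v_0|\le\epsilon$. Then $\partial_v^2\Theta(v,0)=-2n+O(\epsilon)\le-n$. By \eqref{psi},
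$$
|\partial_v^2\Theta(v,u)-\partial_v^2\Theta(v,0)|\lesssim(u+u^2)e^{c_1u/2}.
$$
Fix such an $\epsilon$. By \eqref{phim}, the function $v\mapsto\int\Theta\phi\,dh$ is concave on $[-\epsilon,\epsilon]$ once $\beta$ is small. At $v_0$ it equals $1$, and its derivative vanishes because $m'(\xi_0)=0$. So it is at most $1$, and $k_\xi/\Lambda$ satisfies (I) for $|v|\le\epsilon$.

Finally, let $|v|\ge\epsilon$. Decreasing $u_0$ and then $\beta$, we get from \eqref{psi}, \eqref{far} and \eqref{lim} that $\psi_\xi\le\theta:=e^{-c\epsilon^2/2}$ for $u\le u_0$. By \eqref{rem}, $k_\xi/\Lambda$ satisfies (II). By \eqref{rem2} and \eqref{lim}, the integral in \eqref{small} is at most $C\beta^p$. For small $\beta$, Lemma \ref{lcrit} with $d=1/\beta$ gives (b).

\smallskip
\noindent\textit{Proof of} (c). We factor $R_\lambda$ into an operator of known norm and convolutions with positive measures; a device of this kind appears in \cite{BK}. The representation of $R_\lambda$ as a product of two Hankel transforms (\cite[(16.8)]{MS}, \cite[Section 2]{BHNV}) and the Mellin transform of $J_\nu$ \cite[13.24]{Wat} give
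$$
\pv\int\mathcal R(h)e^{zh}dh=-\frac{\Omega(z)}{\Omega(\kappa-z)}
$$
for $\operatorname{Re}z=\kappa/2$. By analyticity this holds for $-1/2<\operatorname{Re}z<\kappa$. Thus $N_s(R_\lambda)$ is the norm of the Fourier multiplier $\Omega(\alpha+i\tau)/\Omega(\beta-i\tau)$ on $L^p(\R)$. It is at least the value at $\tau=0$. By duality we may assume $p\le2$.

Put $a=1/(2p)$ and $b=1/(2p')$. Then $\beta\le b$, and $\alpha\ge a$ because $\kappa\ge1/2$. The multiplier $\Omega(a+i\tau)/\Omega(b-i\tau)=\tan\pi(a+i\tau)$ corresponds to $\lambda=\delta=0$, that is, to the Hilbert transform of even functions. By Pichorides' theorem \cite{Pi}, its norm is at most $\tan(\pi/2p)$, its value at $\tau=0$.

Next, the integral formula for $\Gamma'/\Gamma$ gives, for $x\ge y>0$,
$$
\frac{\Omega(x+i\tau)}{\Omega(y+i\tau)}
=\exp\int_0^\infty e^{-i\tau t}\,\frac{e^{-yt}-e^{-xt}}{t(1+e^{-t/2})}\,dt .
$$
This is the Fourier transform of a finite positive measure, so its multiplier norm is also its value at $\tau=0$. The identity
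$$
\frac{\Omega(\alpha+i\tau)}{\Omega(\beta-i\tau)}
=\frac{\Omega(\alpha+i\tau)}{\Omega(a+i\tau)}\cdot
\frac{\Omega(a+i\tau)}{\Omega(b-i\tau)}\cdot
\frac{\Omega(b-i\tau)}{\Omega(\beta-i\tau)}
$$
now shows that $N_s(R_\lambda)\le\Omega(\alpha)/\Omega(\beta)$. \qed

\section{The Poisson integral maximal operator}\label{sec:poi}

Constants are again absolute. By \eqref{sub} and \eqref{wqk}, $P_*^\lambda f=\sup_{\tau>0}|\bar w_\tau*f|$, where for $r>0$
$$
\bar w_\tau(r)=e^{-\kappa r}\bar q_\tau(r),\qquad \bar w_\tau(-r)=\bar q_{\tau e^r}(r),\qquad
\bar q_\tau(r)=\int_0^\infty q_\xi(r)\,\frac{e^{-\xi/\tau}d\xi}{\sqrt{\pi\tau\xi}} .
$$
Each $\bar w_\tau$ is an average of the $w_\xi$. So for $f\ge0$ the part of $P_*^\lambda$ corresponding to any range of $h$ is dominated by the same part of $W_*^\lambda$.

\begin{lema}\label{lP}
If $\kappa\ge2$, then $\bar q_\tau(r)\lesssim1$ for $r\ge1$, and
$$
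\bar q_\tau(r)\lesssim\min\big(a^{-1},a^{1/2}r^{-3/2}\big),\qquad \ell\le r\le1,\quad a=\kappa/\tau .
$$
For every $\kappa>0$ we have $\bar q_\tau(r)\gtrsim\min(\kappa,1)$ if $r\ge1$ and $\tau\simeq1+\kappa$.
\end{lema}

\begin{proof}
By \eqref{mom},
$$
S_{-1}=\frac1{\kappa-1},\qquad S_0=\frac1{1-z},\qquad S_1=\frac{\kappa}{(1-z)^2}+\frac{2z}{(1-z)^3}.
$$
The upper bounds follow from $\bar q_\tau\lesssim\min\big(\tau S_{-1},S_0,\sqrt{S_0S_1/\tau}\big)$. For the lower bound, integrate \eqref{low} along $v_1=v_2$, noting that $\xi_r\simeq1+\kappa$ for $r\ge1$.
\end{proof}

\subsection*{Proof of Theorem \ref{tpoi}}
For $\kappa\le2$ we have $A\simeq A_0$ and $B\simeq K\simeq B_0$, so the upper bounds follow from Theorem \ref{theat}. Let $\kappa\ge2$. The part $|h|\le\ell$ is controlled by $W^0$.

On $\ell\le|h|\le1$, Lemma \ref{lP} bounds $e^{\alpha h}\bar w_\tau(h)$ by a decreasing function of $|h|$ with integral at most $C$. So this part has $N_s\lesssim p'$. It also has $N_w\lesssim1$. For $h>0$ this follows from Lemma \ref{lU} if $\beta\ge\kappa/2$, and otherwise from \eqref{hol} on $I_1$ and Lemma \ref{lelem}(b). For $h<0$ the operator is dominated by $C\sup_R R^{-1}\int_0^R|f(s+r)|\,dr$. By the rising sun lemma, this one-sided maximal operator has weak type $(p,p)$ constant $1$ with respect to any increasing density.

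The part $h<-1$ has $N_s\lesssim\alpha^{-1/p}\le A_0^{1/p}$, by Jensen's inequality as in \eqref{plus}. The part $h>1$ has $N_s\lesssim1/\beta\le B_0$, by Young's inequality. For $\beta<\kappa/2$ it has
$$
N_w\lesssim\kappa^{-1/p}\beta^{-1/p'}\le(\beta/\kappa)^{1/p}B_0,
$$
by Lemma \ref{lelem}(b). Being dominated by $W^-$, it also has $N_r\lesssim1$, and $N_w\lesssim1$ for $p=1$. This proves the upper bounds.

The proofs of (A), and of (B) for $\kappa\le1$, in Section \ref{sec:heat} use lower bounds valid on a whole dyadic interval of times. So they apply to $P_*^\lambda$. If $\alpha\le1\le\kappa$, Lemma \ref{lP} with $\tau=\kappa e^{-r}$ gives $P_*^\lambda\chi_{[0,1]}(-r)\gtrsim1$ for $r\ge1$. Hence $N_r\gtrsim\alpha^{-1/p}=A_0^{1/p}$. If $\alpha\ge1$, then $A_0=1\le N_r$.

Finally, $e^{\alpha h}\bar w_{1+\kappa}(h)\gtrsim\min(\kappa,1)e^{-\beta h}$ for $h\ge1$. With this in place of \eqref{tail}, the proof of (C) gives $N_s\gtrsim B_0$ and $N_w\gtrsim(\beta/\kappa)^{1/p}B_0$. \qed

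\end{document}
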